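\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\phi}{\varphi}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Counting Hyperelliptic L-functions with a Central Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve W. Li's lower bounds for the number of quadratic Dirichlet L-functions over $\F_q(t)$ with conductor of norm less than $N$ that vanish at $s=1/2$. We obtain $\gg N^{1/2}(\log N)^4$ when $q$ is an odd square and $\gg N^{1/3}$ for every other odd $q$. For $q=3$ this raises the exponent from $1/5$ to $1/3$, by means of a nonconstant genus $2$ curve over $\F_3(t)$. For nonsquare $q$ we also bound from above the number of central zeros that can come from maps of small degree to a supersingular elliptic curve.
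\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Chowla \cite{Chowla} predicts that $L(1/2,\chi)\neq0$ for every quadratic Dirichlet character $\chi$. Soundararajan \cite{Sound} confirmed this for at least $7/8$ of the characters $\chi_{8d}$. Over a function field the corresponding statement has exceptions, and this paper is about how many there are.

Throughout, $q=p^e$ is odd, $R=\F_q[t]$, $k=\F_q(t)$, and $|a|=q^{\deg a}$ for $a\in R$. For squarefree $D\in R$, let $\chi_D$ be the character of $k(\sqrt D)/k$ and put
\[L(s,\chi_D)=\prod_{\pp}\bigl(1-\chi_D(\pp)|\pp|^{-s}\bigr)^{-1},\]
where $\pp$ runs over the monic irreducible polynomials. We keep the notation of \cite{Li}.

\begin{Definition}
Let $P(N)$ be the set of monic squarefree $D\in R$ with $|D|<N$, and let
\[g(N)=\{D\in P(N): L(1/2,\chi_D)=0\}.\]
\end{Definition}

Upper bounds for the density of $g(N)$ were given by Bui and Florea \cite{BF} and by Ellenberg, Li and Shusterman \cite{ELS}. Building on work of Koymans, Pagano and Shusterman \cite{KPS}, Shen \cite{Shen} recently showed that $|g(N)|\ll N(\log N)^{-1/2000}$.

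In the other direction, Li \cite{Li} proved that $|g(N)|\gg_\epsilon N^{a-\epsilon}$, where $a=1/2$ if $e$ is even, $a=1/3$ if $e$ is odd and $q\ne3$, and $a=1/5$ if $q=3$. Donepudi and Li \cite{DL} extended the method to characters of higher order. For quadratic characters we know of no later improvement. Our main result strengthens all three cases.

\begin{Theorem}\label{main}
For every odd $q=p^e$ there are positive constants $B$ and $N_0$ such that the following hold for $N>N_0$.
\begin{enumerate}
\item If $e$ is even, then $|g(N)|\ge B\,N^{1/2}(\log N)^4$.
\item If $e$ is odd, then $|g(N)|\ge B\,N^{1/3}$. This includes $q=3$.
\end{enumerate}
\end{Theorem}

Li counts covers of a fixed curve over $\F_q$ with Frobenius eigenvalue $\sqrt q$. Over $\F_3$ no curve of genus at most $2$ has this eigenvalue, which is the reason for her smaller exponent. We allow the base curve to depend on $t$. With $T=t^9-t$, the curve we use in characteristic $3$ is
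\begin{equation}\label{curve}
y^2=T\,(x^6-T^2x^3-T^2x+T^4+1).
\end{equation}

It is natural to ask whether the exponent $1/2$ holds for every $q$. We do not settle this, but we can show that constructions of the present kind do not reach it. Fix an elliptic curve $E/\F_{p^2}$ whose Frobenius is multiplication by $p$, and let $e$ be odd. By Tate's isogeny theorem, $L(1/2,\chi_D)=0$ exactly when $y^2=D$ has a nonconstant map to $E$ over $\F_{q^2}$. Let $g_n(N)$ be the set of $D\in g(N)$ for which there is such a map of degree at most $n$. Put
\[\theta_3=\tfrac5{13},\qquad \theta_5=\tfrac6{17},\qquad \theta_p=\tfrac13\quad(p\ge7).\]

\begin{Theorem}\label{upper}
There is an absolute constant $c$ such that $|g_n(N)|\le c^nq^4N^{\theta_p}$ whenever $e$ is odd.
\end{Theorem}

\begin{Remark}
For $n\le A\log_qN$ the bound is $q^4N^{\theta_p+O(A/\log q)}$. The polynomials found in Theorem \ref{main}(2) lie in this range, with $A$ depending only on $p$. So for fixed $p\geq7$ and maps of this size, the exponent $1/3$ is sharp in the limit $e\to\infty$. Theorem \ref{upper} gives no upper bound for $|g(N)|$ itself.
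\end{Remark}

\textbf{Outline of paper.} Section 2 produces binary forms whose values give central zeros. Section 3 counts the distinct polynomials obtained from these forms. Section 4 proves Theorem \ref{upper} and is not needed for Theorem \ref{main}, which is proved in Section 5. Section 6 compares our bounds with heuristics.

\section{Geometric Sources of Central Zeros}

For nonconstant squarefree $D\in R$, let $C_D$ be the smooth projective curve $y^2=D$, with genus $g$ and Frobenius eigenvalues $\pi_1,\dots,\pi_{2g}$. If $D$ is monic, then $L(s,\chi_D)$ is $\prod_j(1-\pi_jq^{-s})$, multiplied by $1-q^{-s}$ when $\deg D$ is even. So $L(1/2,\chi_D)=0$ if and only if some $\pi_j$ equals $\sqrt q$; see \cite[Section 2]{Li}.

The curve $E$ of the introduction exists by \cite[Theorem 4.1]{Waterhouse}. For $p=3$ we take
\begin{equation}\label{E3}
E:\ -\kappa w^2=z^3+z,\qquad \kappa\text{ a generator of }\F_9^\times.
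\end{equation}
Indeed, for $z\in\F_9$ the value $z^3+z$ lies in $\F_3$, so it is a square in $\F_9$, while $-\kappa$ is not. Hence $|E(\F_9)|=4$ and both eigenvalues equal $3$.

\begin{Lemma}\label{criterion}
Let $D$ be monic, squarefree and nonconstant. Suppose $C_D$ has a nonconstant map to $E$, defined over $\F_q$ if $e$ is even and over $\F_{q^2}$ if $e$ is odd. Then $L(1/2,\chi_D)=0$.
\end{Lemma}

\begin{proof}
Over the field in question, the eigenvalues of $E$ occur among those of $C_D$. For even $e$ this gives $\pi_j=\sqrt q$ for some $j$. For odd $e$ it gives $\pi_j^2=q$. In that case $\sqrt q$ and $-\sqrt q$ are conjugate over $\mathbb Q$, so both occur.
\end{proof}

Call a binary form over $k$ \emph{separable} if its roots in $\PP^1(\bar k)$ are distinct.

\begin{Proposition}\label{sextic}
Let $e$ be odd. There is a separable sextic form $F\in\F_p[t][U,V]$ that takes a squarefree value on $R^2$ and has the following property. Suppose $u,v\in R$, $v\ne0$, and $F(u,v)$ is a nonzero constant multiple of a nonconstant monic squarefree polynomial $D$. Then $C_D$ has a nonconstant map to $E$ over $\F_{q^2}$, of degree $O_p(1+\max(\deg u,\deg v))$.
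\end{Proposition}

\begin{proof}
Write $x=u/v$. Since $F(u,v)=v^6F(x,1)$, the curve $C_D$ is isomorphic over $\F_{q^2}$ to $y^2=F(x(t),1)$.

Let $p\ge5$. By \cite[Theorem 1.2]{HNR} there is a genus $2$ curve $C_0$ over $\F_p$ with Weil polynomial $(X^2-p)^2$. As in \cite{Li}, we take $F\in\F_p[U,V]$ to be a sextic defining $C_0$. Then $F(t,1)$ is squarefree. Over $\F_{p^2}$ the Jacobian of $C_0$ is isogenous to $E^2$, so $C_0$ maps onto $E$. The function $x(t)$ is nonconstant, since otherwise $D$ would be a sixth power. Composing $(t,y)\mapsto(x(t),y)$ with $C_0\to E$ gives the required map.

Let $p=3$ and $T=t^9-t$. Let $F$ be the homogenization of
\[f(x)=T\bigl((x^3+x+T^2)^2+(x^2+1)^2\bigr),\]
which is the right side of \eqref{curve}. It is separable because $\partial f/\partial x=-T^3$, and $F(1,0)=T$ is squarefree.

For any $b,\zeta$ in a field of characteristic $3$, put
\[Q=\zeta^3+\zeta^2+b^2,\qquad M=Q+\zeta^2,\qquad M'=Q+\zeta.\]
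Then
\[b^2\zeta^3+\zeta M^2+M^3=Q^2(Q+\zeta)+\zeta^3(b^2+2Q+\zeta^2+\zeta^3)=Q^2M'.\]
So when $M\neq0$, the element $X=b\zeta/M$ satisfies
\begin{equation}\label{identity}
X^3+X+b=bMM'\,(Q/M^2)^2.
\end{equation}
Let $i=-\kappa^2$, so that $i^2=-1$, and substitute $b=\kappa T$ and $\zeta=ix-1$. This gives
\begin{align*}
Q&=-x^2-i(x^3-x+T^2),\\
M&=(x^2+1)-i(x^3+x+T^2),\\
M'&=-(x^2+1)-i(x^3+x+T^2).
\end{align*}
Hence $bMM'=-\kappa f(x)$. Since $e$ is odd we have $i\notin k$, so $Q$ and $M$ are nonzero. The polynomial $r=(\kappa t)^3-\kappa t$ satisfies $r^3+r=b$. By \eqref{identity}, if $y^2=f(x)$ then
\[(z,w)=\bigl(X+r,\ yQ/M^2\bigr)\]
lies on the curve \eqref{E3}. This defines a map $C_D\to E$ over $\F_{q^2}$. It is nonconstant because $w$ is nonzero and changes sign under the hyperelliptic involution. Its degree is that of $z(t)$, which is at most $3\deg x+O(1)$.
\end{proof}

\begin{Remark}
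Identity \eqref{identity} comes from the classical formulas for genus $2$ triple covers of elliptic curves \cite{Kuhn}. Howe \cite{Howe} studied such covers for supersingular curves in characteristic $3$. Nonconstant genus $2$ curves whose Jacobians are isogenous to a constant surface go back to Moret-Bailly \cite{MB}. The additional point here is a model over $\F_3(t)$ with the correct Frobenius. At $x=\infty$ it gives back the genus $4$ curve $y^2=t^9-t$ used in \cite{Li}.
\end{Remark}

\section{Counting Twists of Hyperelliptic Curves}

This section proves the following two counting results. Implied constants may depend on $q$ and $F$.

\begin{Proposition}\label{count6}
Let $F\in R[U,V]$ be a separable sextic form that takes a squarefree value on $R^2$. For large $N$, there are $\gg N^{1/3}$ polynomials $D\in P(N)$ such that $F(u,v)\in\F_q^\times D$ for some $u,v\in R$.
\end{Proposition}

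\begin{Proposition}\label{count4}
Let $q\ge9$ and $F=V\prod_{j=1}^3(U-e_jV)$, with $e_1,e_2,e_3\in\F_q$ distinct. For large $N$, there are $\gg N^{1/2}(\log N)^4$ polynomials $D\in P(N)$ of odd degree such that $F(u,v)=DY^2\neq0$ for some $u,v,Y\in R$.
\end{Proposition}

Counting twists by values of binary forms is due to Gouv\^ea and Mazur \cite{GM}. Over $\mathbb Q$, Petit \cite{Petit} gained logarithms by allowing a square factor and controlling repetitions on a quartic surface, and Proposition \ref{count4} follows the same plan. We use two published results.

\begin{Theorem}[Poonen {\cite[Theorem 3.4]{Poonen}}]\label{poonen}
Let $F\in R[U,V]$ be squarefree in $k[U,V]$, and let $c_\pp$ be its number of zeros in $(R/\pp^2)^2$. As $n\to\infty$, the proportion of pairs $(u,v)$ of degree at most $n$ with $F(u,v)$ squarefree tends to $\prod_\pp(1-c_\pp|\pp|^{-4})$.
\end{Theorem}

The height of a point of $\PP^3(k)$ is $\max|x_j|$, where the $x_j\in R$ are coprime coordinates.

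\begin{Theorem}[Vermeulen \cite{Vermeulen}, Paredes--Sasyk {\cite[Theorem 1.8]{PS}}]\label{curves}
An integral curve of degree $a$ in $\PP^3_k$ has $O_{q,a}(H^{2/a})$ rational points of height at most $H$.
\end{Theorem}

The same bound holds for the $k$-points of an integral curve over $\bar k$ that lies in a $k$-plane but is not defined over $k$. To see this, expand its equation in a $k$-basis of $\bar k$. Its $k$-points then lie on a second plane curve of degree $a$, so there are at most $a^2$ of them.

The next lemma replaces the divisor bound used in \cite{Li}. Its proof uses plane sections, in the manner of Heath-Brown \cite{HB}.

\begin{Lemma}\label{paucity}
Let $F\in k[U,V]$ be separable of degree $m\in\{4,6\}$. Let $Z$ be its set of roots and $G$ the stabilizer of $Z$ in $\PGL_2(\bar k)$, a finite group. Uniformly in $\lambda\in k^\times$, there are $O(q^{11n/6})$ quadruples $(u,v,u',v')\in R^4$ of degree at most $n$ with $\gcd(u,v)=\gcd(u',v')=1$ and
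\[F(u,v)=\lambda F(u',v')\ne0,\qquad (u':v')\notin G\cdot(u:v).\]
\end{Lemma}

\begin{proof}
Let $S\subset\PP^3$ be the surface $F(U,V)=\lambda F(U',V')$. Call a point of $S$ \emph{nontrivial} if $F(U,V)\ne0$ and $(U':V')\notin G\cdot(U:V)$. It suffices to count nontrivial $k$-points of height at most $q^n$. We first prove two facts over $\bar k$. There $\lambda$ can be removed by scaling $U'$ and $V'$, so both facts are uniform in $\lambda$.

(i) \emph{The planes whose intersection with $S$ is not integral lie in a hypersurface of degree $O(1)$ in the dual space.} These planes form a closed set. It is a proper subset, because $S$ has a plane section $F(U,V)=W^m$, which is integral by Eisenstein's criterion.

(ii) \emph{No line on $S$, and only $O(1)$ smooth conics on $S$, contain a nontrivial point.} Let $\Gamma$ be such a curve. Parametrize it by binary forms $u,v,u',v'$ of degree $a\le2$ without a common zero. At a common zero of $u$ and $v$, the nonzero form $F(u',v')$ would vanish to order at least $m$. This is impossible, since only one of its $m$ factors of degree $a$ can vanish there. The same applies to $u'$ and $v'$. So $h=u/v$ and $h'=u'/v'$ have degree $a$, and $h^{-1}(Z)=h'^{-1}(Z)$. If $h'=\gamma\circ h$ with $\gamma\in\PGL_2$, then $\gamma\in G$ and $\Gamma$ has no nontrivial point. Therefore $a=2$, and $(h,h')$ maps $\Gamma$ birationally to a curve $\Gamma'\subset\PP^1\times\PP^1$ of bidegree $(2,2)$.

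If $m=4$, then $S$ is a smooth quartic, as $p\neq2$. Its smooth conics have self-intersection $-2$, so they are rigid and finite in number. Let $m=6$. For $z\in Z$, the curve $\Gamma'$ meets $\{z\}\times\PP^1$ in a subscheme of length $2$ supported on $\{z\}\times Z$. There are finitely many possibilities for these six subschemes. They determine $\Gamma'$, because distinct integral curves of bidegree $(2,2)$ have intersection number $8<12$. The map from $S\setminus\{F=0\}$ to $\PP^1\times\PP^1$ has finite fibers, so there are finitely many $\Gamma$. This proves (ii).

Let $l=\lfloor n/3\rfloor$. Since $4(l+1)>n+l+1$, linear algebra over $\F_q$ shows that each point of height at most $q^n$ lies on a plane whose coefficients are in $R$ and have degree at most $l$. There are $O(q^{4n/3})$ such planes. By Theorem \ref{curves}, those with a geometrically integral section contribute $O(q^{4n/3+2n/m})=O(q^{11n/6})$ points. By (i) there are $O(q^{3l})$ other planes, and their components of degree at least $3$ contribute $O(q^{n+2n/3})$ points. By (ii), lines contribute nothing and conics contribute $O(q^n)$ points in all.
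\end{proof}

\begin{proof}[Proof of Proposition \ref{count6}]
Let $b$ be the largest degree of a coefficient of $F$, and take $n$ maximal with $q^{6n+b}<N$. Let $W$ be the set of pairs $(u,v)$ of degree at most $n$ with $F(u,v)$ squarefree. These pairs are coprime.

Since $F$ takes a squarefree value, $c_\pp<|\pp|^4$ for every $\pp$. If $\pp$ does not divide the discriminant of $F$, then $c_\pp\le7|\pp|^2$ by Hensel's lemma. So Theorem \ref{poonen} gives $|W|\gg q^{2n}\gg N^{1/3}$.

Send $(u,v)\in W$ to the monic multiple $D\in P(N)$ of $F(u,v)$. Apply Lemma \ref{paucity} with each $\lambda\in\F_q^\times$. It shows that the number of pairs of elements of $W$ with the same image is at most
\[(q-1)|G||W|+O(q^{11n/6})\ll|W|.\]
By the Cauchy--Schwarz inequality the image has $\gg|W|$ elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count4}]
Take $n_0$ maximal with $q^{4n_0-1}<N$. Let $Y$ be monic and squarefree of degree $2j$, where $0\le j\le n_0/100$, and put $n=n_0+j$. Consider the $q^{2n-1}$ pairs of monic polynomials $(u,v)$ with $\deg u=n$ and $\deg v=n-1$. Let $W_Y$ be the set of those for which $F(u,v)=DY^2$ with $D$ squarefree and prime to $Y$. For these pairs $\gcd(u,v)=1$, and $D$ is monic of degree $4n_0-1$.

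We first estimate $|W_Y|$. The pairs $(u,v)$ are equidistributed modulo any polynomial of degree less than $n$. Any two linear factors of $F$ are independent over $\F_q$. So the number of pairs such that $\pp^2$ exactly divides $F(u,v)$ for every $\pp\mid Y$ is
\[A_Y=q^{2n-1}\frac{w(Y)}{|Y|^2}=q^{2n_0-1}\frac{w(Y)}{|Y|},\qquad w(Y)=\prod_{\pp\mid Y}4\Bigl(1-\frac1{|\pp|}\Bigr)^2\ge1.\]
From these we remove the pairs with $\pp^2\mid F(u,v)$ for some $\pp\nmid Y$. For such a pair, either $\pp$ divides both $u$ and $v$, or $\pp^2$ divides one of the four linear factors.

If $\deg\pp\le n/3$, then equidistribution modulo $\pp^2Y^3$ shows that $\pp$ removes at most $5|\pp|^{-2}A_Y$ pairs. The total for these primes is at most $5A_Y/(q-1)\le5A_Y/8$. Any prime removes at most $5|\pp|^{-2}q^{2n-1}$ pairs, because each linear factor takes monic values of a fixed degree. So the primes of degree greater than $n/3$ remove $O(q^{5n/3})$ pairs, which is $o(A_Y)$ uniformly in $Y$. Thus $|W_Y|\ge A_Y/3$ for large $N$.

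Next we sum over $Y$. Writing $\xi_\pp=\xi^{\deg\pp}/|\pp|$, we have
\[\sum_{Y\text{ monic squarefree}}\frac{w(Y)}{|Y|}\xi^{\deg Y}=\frac{H(\xi)}{(1-\xi)^4},\qquad H(\xi)=\prod_\pp\bigl(1+w(\pp)\xi_\pp\bigr)(1-\xi_\pp)^4.\]
The product converges absolutely for $|\xi|<\sqrt q$, and $H(1)>0$. So the coefficient of $\xi^l$ on the left is asymptotic to $H(1)l^3/6$. The sets $W_Y$ are disjoint, and their union $W$ therefore satisfies
\[|W|\gg q^{2n_0}n_0^4\gg N^{1/2}(\log N)^4.\]

If $(u,v)\in W_Y$ and $(u',v')\in W_{Y'}$ give the same $D$, then $F(u,v)=(Y/Y')^2F(u',v')$. There are $O(q^{0.04n_0})$ choices of $(Y,Y')$, and $u,v,u',v'$ have degree at most $1.01n_0$. By Lemma \ref{paucity}, the number of pairs of elements of $W$ giving the same $D$ is at most $|G||W|+O(q^{1.9n_0})\ll|W|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{A View Toward Upper Bounds}

In characteristic $0$, a hyperelliptic curve in an abelian variety moves only by translation \cite{Pirola}; see \cite{OdJ} for positive characteristic. On a supersingular surface such curves can move, and the following proposition bounds the number of parameters. Theorem \ref{upper} will follow from it and B\'ezout's theorem.

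\begin{Proposition}\label{dimension}
Let $\Omega$ be an algebraically closed field of odd characteristic $p$. Let $D\in\Omega[t]$ be monic and squarefree, and let $C:y^2=D$ have genus $g$. If the Jacobian of $C$ has a supersingular abelian surface as a quotient, then the coefficients of $D$ generate a field of transcendence degree at most $2\theta_pg+4$ over $\F_p$.
\end{Proposition}

After a change of variable over $\overline\F_p$ we may assume $\deg D=2g+2$. Let $\iota$ be the hyperelliptic involution. We will use the following setup twice.

Let $\Omega_0\subset\Omega$ be algebraically closed. Let $\cA$ be an abelian scheme of relative dimension $2$ over the $t$-line $\PP^1_{\Omega_0}$, with Lie algebra $\cE$ of degree $-\lambda$. Let $\phi:C\to\cA_\Omega$ be a map over $\PP^1$ with $\phi\iota=-\phi$ and $2\phi\ne0$. Assume one of the following.
\begin{itemize}
\item[(I)] $\cA=A\times\PP^1$, and the invariant differentials of $A_\Omega$ pull back injectively to $C$.
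\item[(II)] $\lambda>0$.
\end{itemize}
Blowing up $\cA[2]$ and dividing by $-1$ gives a smooth family of Kummer surfaces $\cX\to\PP^1$, and $\det T_{\cX/\PP^1}$ is the pullback of $\det\cE$. The map $\phi$ descends to a section $\sigma$ of $\cX_\Omega$. Let $K\subset\Omega$ be the field of definition of $\sigma$, that is, the residue field of the corresponding point of the $\Omega_0$-scheme of sections. Let $\delta$ be the transcendence degree of $K/\Omega_0$. Then $\phi$ is a point of $\cA$ over a quadratic extension $M$ of $K(t)$ with $M\Omega=\Omega(C)$. In particular the roots of $D$ are algebraic over $K$. Let $\Sigma$ be the set of roots that are not separable over $K$.

The space $\Der(K)$ of derivations of $K$ over $\Omega_0$ has dimension $\delta$. Extend each $\partial\in\Der(K)$ to $M$ by $\partial t=0$. Differentiation $\partial\mapsto\partial\sigma$ embeds $\Der(K)$ in $H^0(\sigma^*T_{\cX/\PP^1})$, the tangent space to the scheme of sections. At the generic point, $\partial\sigma$ is identified with $\partial\phi\in\cE\otimes M$. This vector changes sign under $\iota$, so $y\,\partial\phi$ is a rational section of $\cE_\Omega$.

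\begin{Lemma}\label{tangent}
Suppose $\delta>0$. All the $y\,\partial\phi$ lie in one line subbundle $\cN$ of $\cE_\Omega$, defined over $K$. Write $\deg\cN=-\nu$.
\begin{enumerate}
\item We have $\delta\le\max(g+2-\nu,|\Sigma|)$. In case \textup{(I)}, also $2|\Sigma|\le g-1-\nu$.
\item Suppose the generic fiber of $\cA$ is supersingular. Let $\omega_1,\omega_2$ be a basis of its invariant differentials, taken on $A$ in case \textup{(I)}, such that $\omega_2$ is locally exact and does not vanish on $\cN$. Let $\gamma\in K(t)$ be the value of $\omega_1/\omega_2$ on $\cN$. If $\delta>2\nu-\lambda+1$, then the generic fiber is superspecial, and in case \textup{(I)} we have $\gamma\in K(t)^p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (II), $\partial\sigma\wedge\partial'\sigma$ is a section of a line bundle of negative degree, so it is zero. In case (I), $d\sigma/dt$ is a nonzero global section of $\sigma^*T_{\cX/\PP^1}$ that vanishes at $\infty$, so the constant $\partial\sigma\wedge d\sigma/dt$ is zero. This gives $\cN$. In case (I) it also shows that $y\,d\phi/dt$ is a nonzero section of $\cN(g-1)$.

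(1) Adjoin to $K$ the roots of $D$, and a square root if necessary, to get a finite extension $K'$ with $MK'=K'(t,y)$. The space $\Der(K')$ also has dimension $\delta$. The restriction to $K$ of $\partial\in\Der(K')$ is a linear combination of elements of $\Der(K)$, so $y\,\partial\phi$ still lies in $\cN$. The derivation $\partial$ is regular on $C$ away from $y=0$, and $y\partial$ is regular at $y=0$. Hence $y\,\partial\phi\in H^0(\cN(g+1))$.

Let $\alpha\in\Sigma$. The point $\phi(\alpha,0)$ lies on $\cA[2]$. Choose local equations $z_1,z_2$ for $\cA[2]$ there that are defined over $\Omega_0$ and odd under $-1$. Since $\phi^*z_j^2\in K(t)$, the function $\phi^*z_j$ is zero or vanishes at $(\alpha,0)$ to an order that is a positive multiple of $p$. So $y\,\partial\phi$ vanishes at $\alpha$. In case (I) we take the $z_j$ on $A$. Then $d(\phi^*z_j)$ vanishes to order at least $3$ on $C$, so $y\,d\phi/dt$ has at least a double zero at $\alpha$. This proves $2|\Sigma|\le g-1-\nu$.

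The $K'$-linear map
\[\Der(K')\to H^0\bigl(\PP^1_{K'},\cN(g+1)(-\Sigma)\bigr)\oplus K'^{\,\Sigma},\qquad\partial\mapsto\bigl(y\,\partial\phi,(\partial\alpha)_{\alpha\in\Sigma}\bigr)\]
is injective, because an element of its kernel kills $K(\Sigma)$, over which $K'$ is separable. Comparing dimensions proves (1).

(2) Differentiating $\cN$ maps $\Der(K)$ linearly to $\operatorname{Hom}(\cN,\cE/\cN)$, which has dimension $\max(0,2\nu-\lambda+1)<\delta$. So $\partial_0\gamma=0$ for some $\partial_0\ne0$. Among the differentials of $M/\Omega_0(t)$ we have $\phi^*\omega_1=\gamma\,\phi^*\omega_2$. Invariant differentials are closed, so $d\gamma$ is a multiple of $\phi^*\omega_2$. As $\omega_2(\partial_0\phi)\ne0$, we get $d\gamma=0$. In case (I) the same argument applies to the differentials of $M/\Omega_0$, and gives $\gamma\in K(t)^p$.

In both cases, extend the constants from $\Omega_0(t)$ to its algebraic closure. Then $\gamma$ becomes a $p$th power, and the Cartier operator $\mathcal C$ satisfies
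\[\phi^*\mathcal C\omega_1=\gamma^{1/p}\phi^*\mathcal C\omega_2=0.\]
By supersingularity $\mathcal C$ is nilpotent on invariant differentials, so $\mathcal C\omega_1$ is a multiple of $\omega_2$. Since $\phi^*\omega_2\ne0$, it follows that $\mathcal C\omega_1=0$. Thus the generic fiber is superspecial.
\end{proof}

We also need the Moret-Bailly family. Let $A$ be a superspecial surface over $\Omega_0$, and let $A'\to A$ be the Frobenius isogeny with target $A$. Its kernel is $\alpha_p^2$. Locally it is given by $w_j^p=f_j$ for $j=1,2$, where the forms $\omega_j=df_j$ are a basis of the invariant differentials of $A$. Divide $A'\times\PP^1$ by the tautological subgroup of $\alpha_p^2\times\PP^1$. This gives an abelian scheme $\cM$ over the $\tau$-line and a radicial isogeny $\cM\to A\times\PP^1$, given locally by
\begin{equation}\label{MBeq}
w^p=f_1-\tau^pf_2.
\end{equation}
The Lie algebra of $\cM$ has degree $1-p$ \cite{MB}. Only finitely many fibers of $\cM$ are superspecial, and every supersingular abelian surface is a geometric fiber of such a family over $\overline\F_p$ \cite{Oort}.

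\begin{proof}[Proof of Proposition \ref{dimension}]
Choose the supersingular quotient $A$ of the Jacobian so that the kernel is an abelian subvariety. Then $A$ is defined over an algebraically closed field $\Omega_0$ of transcendence degree at most $1$. Let $\phi(P)$ be the image in $A$ of the divisor class $(P)-(\iota P)$. The quotient map is smooth and $p\ne2$, so we are in case (I). It suffices to prove $\delta\le2\theta_pg+3$, and we may assume $\delta>0$. Lemma \ref{tangent}(1) gives
\begin{equation}\label{first}
\delta\le g+2-\nu,\qquad 2|\Sigma|\le g-1-\nu.
\end{equation}
If $\delta\le2\nu+1$, then $3\delta\le2g+5$ and we are done.

Otherwise we apply Lemma \ref{tangent}(2). A nonzero locally exact $\omega_2$ exists because $A$ is supersingular, and it does not vanish on $\cN$ by (I). So $A$ is superspecial. With $\omega_j=df_j$ as above, we have $\gamma=h^p$ for some $h\in K(t)$. By (I) the degree $m$ of $h$ is positive, and $\nu=pm$. The element $\phi^*f_1-h^p\phi^*f_2$ of $M$ has zero differential over $\Omega_0$, so it is a $p$th power. By \eqref{MBeq}, the pair $(\phi,h)$ lifts to an $M$-point $\phi_1$ of $\cM$. The lift is unique, so $\phi_1\iota=-\phi_1$.

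Let $\Omega_1$ be the algebraic closure of the field generated over $\Omega_0$ by the coefficients of $h$. Then $(h^*\cM,\phi_1)$ is in case (II) over $\Omega_1$, with $\lambda=(p-1)m$. Mark its invariants with a subscript $1$. Since $\phi_1$ is defined over $M$ and maps to $\phi$, we have $K_1=K\Omega_1$. Therefore
\[\delta\le\delta_1+2m+1,\qquad \Sigma_1\subset\Sigma.\]
If $\delta_1\le|\Sigma|$, then \eqref{first} gives $m\le(g-1)/3$ and
\[\delta\le2m+1+\frac{g-1-3m}2\le\frac{2g+1}3.\]

Suppose $\delta_1>|\Sigma|$. Lemma \ref{tangent}(1) gives $\delta_1\le g+2-\nu_1$. The pullback of $\omega_2$ to $h^*\cM$ is locally exact. It does not vanish on $\cN_1$, because a nonzero derivation $\partial$ of $K_1/\Omega_1$ is nonzero on $K$ and so has $\omega_2(\partial\phi)\ne0$. The generic fiber of $h^*\cM$ is not superspecial, so Lemma \ref{tangent}(2) gives $\delta_1\le2\nu_1-(p-1)m+1$. Hence $3\delta_1\le2g+5-(p-1)m$, and
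\[3\delta\le2g+8+(7-p)m.\]
This suffices for $p\ge7$. Combined with $\delta\le g+2-pm$ from \eqref{first}, it gives $17\delta\le12g+44$ for $p=5$ and $13\delta\le10g+32$ for $p=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $F_E$ be the binary quartic form of a Weierstrass equation for $E$. Let $D\in g_n(N)$ have degree $d$, and let $\psi:C_D\to E$ be a nonconstant map of degree at most $n$ over $\F_{q^2}$. Since $\psi+\psi\iota$ is constant, the odd map $\psi-\psi\iota$ is nonconstant of degree at most $4n$. It has the form $(u/v,\,yY/v^2)$, where
\[F_E(u,v)=DY^2,\qquad u,v,Y\in\F_{q^2}[t],\qquad \deg u,\deg v\le4n,\quad\deg Y\le8n.\]
In particular $d\le16n$. Written in a basis of $\F_{q^2}/\F_q$, this identity defines an affine variety $Z_d$ over $\F_q$ by $O(n)$ equations of degree at most $4$. By B\'ezout's theorem, the degrees of its geometric components sum to at most $4^{O(n)}$.

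Let $E'$ be the conjugate of $E$ over $\F_q$. In a neighborhood of the points just constructed, a geometric point of $Z_d$ gives a homomorphism from the Jacobian of $y^2=D$ to $E\times E'$. At our points it descends to a nonzero map to the Weil restriction of $E$ from $\F_{q^2}$ to $\F_q$. This surface is simple over $\F_q$, since no elliptic curve over $\F_q$ has eigenvalue $\pm\sqrt q$ when $e$ is odd. So the homomorphism is surjective at our points, and hence at the generic point of any component through one of them.

By Proposition \ref{dimension}, the projection of such a component to the coefficients of $D$ has dimension at most $\theta_pd+4$. Linear projection does not increase degrees, and an affine variety of degree $\Delta$ and dimension $r$ has at most $\Delta q^r$ points over $\F_q$. So there are at most $4^{O(n)}q^4N^{\theta_p}$ possibilities for $D$ in each degree $d\le16n$. Summing over $d$ proves the theorem.
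\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Here $\F_{p^2}\subset\F_q$, so $q\ge9$. The Frobenius of $E$ is an odd integer and therefore fixes $E[2]$. Thus $E$ has an equation $w^2=\prod_j(z-e_j)$ with $e_1,e_2,e_3\in\F_q$. Let $F$ be as in Proposition \ref{count4}. If $F(u,v)=DY^2\neq0$ with $\deg D$ odd, then $(t,y)\mapsto(u/v,\,yY/v^2)$ is a nonconstant map $C_D\to E$ over $\F_q$. By Lemma \ref{criterion}, all the polynomials counted in Proposition \ref{count4} belong to $g(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Proposition \ref{count6} to the form $F$ of Proposition \ref{sextic}. This gives $\gg N^{1/3}$ polynomials $D\in P(N)$. Discard $D=1$ and the one polynomial, if any, that arises from $v=0$. By Proposition \ref{sextic} and Lemma \ref{criterion}, the rest belong to $g(N)$.
\end{proof}

\section{Heuristics and Remarks}

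We have not determined the order of growth of $|g(N)|$, and for $q\ne3$ our gain over \cite{Li} is smaller than any power of $N$. The following discussion is heuristic. It adapts the discretization argument of \cite{CKRS}.

The number $q^{g/2}\prod_j(1-\pi_jq^{-1/2})$ lies in $\mathbb Z[\sqrt q]$, and $q^{g/2}$ is about $N^{1/4}$. For a random unitary symplectic matrix $U$, the probability that $\det(1-U)<\eta$ is of order $\eta^{3/2}$ as $\eta\to0$.

When $q$ is a square, this suggests that the central value vanishes with probability about $N^{-3/8}$, so that $|g(N)|=N^{5/8+o(1)}$. The data over $\F_9$ in \cite[Section 6]{Li} are compatible with this. We therefore do not expect Theorem \ref{main}(1) to be sharp.

When $q$ is not a square, the conjugate value must vanish as well, and the same model predicts only $N^{1/4+o(1)}$ accidental zeros. This is fewer than Theorem \ref{main}(2) constructs. Together with Proposition \ref{dimension}, it suggests that $1/3$ is the true exponent for every odd nonsquare $q$.

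\end{document}
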